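\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rist}{rist}

\begin{document}

\title[Periodic groups and Beauville surfaces]{Periodic groups, Beauville surfaces and the pro-$p$ Galois action}
\author{Claude}
\date{Autonomous unpublished manuscript}

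\keywords{Beauville groups; Beauville surfaces; periodic groups; weakly branch groups; GGS-groups; fields of moduli.}

\begin{abstract}
If $G$ is an infinite residually finite $p$-group on two generators, where $p$ is any prime, we prove that all sufficiently deep finite quotients of $G$ are Beauville groups. The same holds for weakly branch quotients of triangle groups, under a condition on primes that cannot be omitted. If $G$ is a $2$-generator weakly branch $p$-group, for instance a periodic GGS-group, we also prove that the fields of moduli of the Beauville surfaces of the groups $G/\st_G(n)$ generate the whole field cut out by the outer Galois action on the pro-$p$ fundamental group of $\PP^1\smallsetminus\{0,1,\infty\}$. For odd regular $p$, this is the maximal pro-$p$ extension of $\Q(\zeta_p)$ unramified outside $p$.
\end{abstract}

\maketitle

\section{Introduction}

The General Burnside Problem was settled by Golod \cite{gol}, who constructed infinite residually finite $p$-groups on two generators for every prime $p$. Examples of a different nature were later found among groups of automorphisms of rooted trees, by Grigorchuk \cite{gri} and by Gupta and Sidki \cite{GS} among others. The Gupta-Sidki groups belong to the family of Grigorchuk-Gupta-Sidki groups (GGS-groups), whose periodic members over the $p$-adic tree are $2$-generator weakly branch $p$-groups \cite{FZ}. In this paper we study the algebraic surfaces that arise from the finite quotients of all such groups.

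Given two elements $x,y$ of a finite group $Q$, write $\Sigma(x,y)$ for the union of all conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$. Two generating pairs $\{x_1,y_1\}$ and $\{x_2,y_2\}$ of $Q\neq1$ are a \emph{Beauville structure} if
\[
\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=1,
\]
and then $Q$ is a \emph{Beauville group}. Each pair defines a $Q$-cover $C_i\to\PP^1$ branched over $0$, $1$ and $\infty$, and the condition says that $Q$ acts freely on $C_1\times C_2$. The quotient $S=(C_1\times C_2)/Q$ is a \emph{Beauville surface} \cite{cat}. It is rigid and defined over $\overline{\Q}$. Its \emph{field of moduli} is the fixed field of the stabilizer in $\Gal(\overline{\Q}/\Q)$ of its isomorphism class.

Two of the main questions about these surfaces are which groups occur, and how much of $\Gal(\overline{\Q}/\Q)$ they detect. Concerning the first one, Stix and Vdovina \cite{SV} obtained infinite series of Beauville $p$-groups from triangle groups, and Fern\'andez-Alcober and G\"ul \cite{FG} from the Nottingham group. G\"ul and Uria-Albizuri \cite{GU} discovered a link with the Burnside Problem. For a GGS-group $G$ over the $p$-adic tree, with $p$ odd, they showed that the quotients $G/\st_G(n)$ by the level stabilizers are Beauville groups for all $n\geq3$ if $G$ is periodic, and for no $n$ otherwise. Di Domenico, G\"ul and Thillaisundaram \cite{DGT} extended the positive part to the infinite periodic GGS-groups over trees of prime power degree. Analogues with more generators are known for Grigorchuk groups \cite{NT} and periodic multi-EGS groups \cite{DGT2}. Each of these results on trees rests on computations with the recursions that define the family.

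Concerning the second question, Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ} proved that $\Gal(\overline{\Q}/\Q)$ acts faithfully on the set of all Beauville surfaces. If only $p$-groups are allowed, there is a natural upper bound. Let $\Omega_p$ be the fixed field of the kernel of the outer action of $\Gal(\overline{\Q}/\Q)$ on the pro-$p$ fundamental group of $\PP^1_{\overline{\Q}}\smallsetminus\{0,1,\infty\}$, studied by Ihara and Anderson \cite{iha, AI}. It contains the field of moduli of every Beauville surface whose group is a $p$-group. By work of Sharifi \cite{sha}, combined with theorems of Hain and Matsumoto \cite{HM} and Brown \cite{bro}, if $p$ is an odd regular prime then $\Omega_p$ is the maximal pro-$p$ extension of $\Q(\zeta_p)$ unramified outside $p$.

We show that the link found in \cite{GU} is a general phenomenon, and that the quotients of a single periodic GGS-group already attain the bound $\Omega_p$. More precisely, we prove three theorems.

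\begin{thmA}
Let $p$ be a prime and let $G=\langle x,y\rangle$ be an infinite residually finite $p$-group. Then $G$ has a normal subgroup $M_0$ of finite index such that $\{x,y\}$ is part of a Beauville structure for $G/N$, for every $N\trianglelefteq G$ of finite index contained in $M_0$.
\end{thmA}

For groups acting on trees, three elements of finite order are enough, and several primes may be involved.

\begin{thmB}
Let $G=\langle x,y\rangle$ be a group of automorphisms of a rooted tree whose closure $\Gamma$ is weakly branch. Suppose that $x$, $y$ and $xy$ have finite order, and that each prime dividing one of these orders divides the order of every rigid vertex stabilizer of $\Gamma$. Then there is $n_0$ such that $\{x,y\}$ is part of a Beauville structure for $G/N$, for every $N\trianglelefteq G$ of finite index contained in $\st_G(n_0)$.
\end{thmB}

\begin{thmC}
Let $G$ be a $2$-generator weakly branch $p$-group. Then the fields of moduli of the Beauville surfaces with groups $G/\st_G(n)$, for $n\geq1$, generate $\Omega_p$.
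\end{thmC}

For example, the fields of moduli of the surfaces coming from the Gupta-Sidki $3$-group generate the maximal pro-$3$ extension of $\Q(\sqrt{-3})$ unramified outside $3$. It also follows that each group in Theorem C yields arbitrarily large sets of Galois conjugate surfaces that are pairwise non-homeomorphic (Corollary \ref{orbits}). The condition on primes in Theorem B is automatic if $\Gamma$ is a pro-$p$ group, but it cannot be omitted in general (Remark \ref{sharp}). Unlike \cite{GU} and \cite{DGT}, we do not give a numerical value for the depth from which the quotients are Beauville.

Theorem A is a short deduction from deep theorems of Wilson and Zelmanov. For Theorems B and C we perturb the generators inside rigid stabilizers, an idea that we take from Ab\'ert's proof that weakly branch groups satisfy no law \cite{abe}. As in \cite{GJ}, and before that in \cite{jar}, the Galois-theoretic statement comes down to showing that an automorphism which preserves many normal subgroups is inner. Here we only have the kernels of the epimorphisms onto one fixed group. We use them to construct a conjugating element in the completed group algebra, by means of Fox derivatives.

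\vspace{10pt}

\noindent
\textit{Notation.\/}
A $p$-group is a group, possibly infinite, all of whose elements have $p$-power order. Groups act on trees on the right, $g^h=h^{-1}gh$, and $o(g)$ is the order of $g$. In a profinite group, subgroups are closed, generation is topological and homomorphisms are continuous, except when we speak of a dense subgroup. We write $\Phi(\Gamma)$ for the Frattini subgroup of $\Gamma$.

\section{Definitions and Preliminaries}

This section contains the facts about trees that we need, and a criterion for the existence of Beauville structures.

Let $\TT$ be an infinite, locally finite rooted tree. We write $L_n$ for its $n$th level, $\TT_v$ for the subtree hanging from a vertex $v$, and $\partial\TT$ for the boundary. The sets $\partial\TT_v$ are a base for the topology of $\partial\TT$. If $G\leq\Aut\TT$, then $\st_G(v)$ is the stabilizer of $v$ and $\st_G(n)$ is the pointwise stabilizer of $L_n$. The \emph{rigid stabilizer} $\rist_G(v)$ consists of the elements of $G$ that act trivially outside $\TT_v$. The group $G$ is \emph{weakly branch} if it is transitive on every level and $\rist_G(v)\neq1$ for all $v$.

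The closure $\Gamma$ of $G$ in $\Aut\TT$ is profinite, and $\Gamma/\st_\Gamma(n)=G/\st_G(n)$. We put $R_v=\rist_\Gamma(v)$. If $G$ is weakly branch then so is $\Gamma$. Whenever $\Gamma$ is weakly branch, $\st_\Gamma(v)$ is transitive on $\partial\TT_v$ for every $v$, by compactness.

Let $t\in\Aut\TT$ have finite order. We say that a vertex $v$ is \emph{quiet} for $t$ if every power of $t$ that fixes $v$ acts trivially on $\TT_v$. In that case all descendants of $v$ are quiet, and all vertices and boundary points below $v$ have $\langle t\rangle$-orbits of the same length as $v$. Every subtree $\TT_u$ contains a quiet vertex: take one whose orbit is as long as possible.

\begin{rmk}
\label{return}
Let $v$ be quiet for $t$, with orbit of length $\ell$, and let $r$ act trivially outside $\TT_v$. Then $(rt)^\ell$ acts on $\TT_v$ as $r$, and $rt$ agrees with $t$ outside the subtrees $\TT_{vt^i}$.
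\end{rmk}

The next lemma is standard.

\begin{lem}
\label{rist}
Let $\Gamma\leq\Aut\TT$ be closed and weakly branch, let $H$ be an open normal subgroup of $\Gamma$, and let $v$ be a vertex. Then the following hold:
\begin{enumerate}
\item[(i)] $R_v\cap H$ is non-abelian and has infinite exponent.
\item[(ii)] If $K\trianglelefteq H$ does not fix $v$, then $(R_v\cap H)'\leq K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The number of vertices of $\TT_v$ in $L_n$ is unbounded, and $R_v$ contains the direct product of their rigid stabilizers. Hence $R_v$ is infinite and $R_v\cap H\neq1$, for every $v$. If $t\in R_v\cap H$ moves a vertex $u$, then it does not centralize $R_u\cap H$. Thus $R_v\cap H$ is not abelian. If its exponent were finite, we could choose $t\in R_v\cap H$ and $u\in\TT_v$ with $u\langle t\rangle$ as large as possible. Then $u$ is quiet for $t$, and for $1\neq r\in R_u\cap H$ the element $rt$ has a longer orbit, by Remark \ref{return}. This is a contradiction.

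(ii) If $k\in K$ moves $v$ and $r,s\in R_v\cap H$, then $[r,s]=[[k,r],s]\in K$.
\end{proof}

Our criterion separates the two halves of a Beauville structure by their depth in the group. It is a variation on the lifting lemma of Fuertes and Jones \cite[Lemma 4.2]{FJ}; compare also the topological Beauville structures of \cite{SV}.

\begin{lem}
\label{criterion}
Let $G=\langle x_1,y_1\rangle$ and let $M_0\leq M$ be proper normal subgroups of finite index. Suppose that $M$ meets $\langle x_1\rangle$, $\langle y_1\rangle$ and $\langle x_1y_1\rangle$ trivially. Let $x_2,y_2$ generate $G$ modulo $M_0$, and suppose that for each $g\in\{x_2,y_2,x_2y_2\}$, every prime dividing $o(gM)$ also divides $o(gM_0)/o(gM)$.

If $N\trianglelefteq G$ has finite index and $N\leq M_0$, then $\{x_2M_0,y_2M_0\}$ lifts to a generating pair of $G/N$, and every such lift forms a Beauville structure with $\{x_1N,y_1N\}$.
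\end{lem}

\begin{proof}
By Gasch\"utz's lemma \cite{gas}, a generating pair of a quotient of a finite $2$-generator group lifts to a generating pair of the group. Call the lift $\{x_2N,y_2N\}$ again, and let $g\in\{x_2,y_2,x_2y_2\}$. By hypothesis, every prime dividing $o(gN)$ divides the order of the kernel of $\langle gN\rangle\to\langle gM\rangle$. Hence all elements of prime order in $\Sigma(x_2N,y_2N)$ lie in $M/N$. On the other hand, $\Sigma(x_1N,y_1N)$ meets $M/N$ trivially. Since both sets are closed under taking powers, their intersection is trivial.
\end{proof}

\section{Quotients of periodic groups}

In this section we prove Theorem A. For a group $G$, let $L_p(G)$ be the Lie algebra over $\F_p$ associated to its Zassenhaus filtration. We use the following two results.

\begin{thm}\cite[Theorem 1]{WZ}
\label{WZ}
Let $M$ be a subgroup of finite index of a group $G$. If a non-trivial group word vanishes on $g_1M\times\dots\times g_kM$ for some $g_1,\dots,g_k\in G$, then $L_p(G)$ satisfies a polynomial identity.
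\end{thm}

\begin{thm}\cite[Theorem 1.2]{zel}
\label{Z}
If $G$ is finitely generated, periodic and residually-$p$, and $L_p(G)$ satisfies a polynomial identity, then $G$ is finite.
\end{thm}

They have the following consequence.

\begin{pro}
\label{dense}
Let $G$ be an infinite finitely generated $p$-group which is a dense subgroup of a profinite group $\Gamma$, and let $e\geq1$. Then $X_e=\{g\in\Gamma\mid g^e\neq1\}$ is open and dense in $\Gamma$, and
\[
Y_e=\{(g,h)\in\Gamma\times\Gamma\mid g,h,gh\in X_e\}
\]
is open and dense in $\Gamma\times\Gamma$.
\end{pro}

\begin{proof}
Clearly $X_e$ is open. If it is not dense, then $g^e=1$ holds on a coset of a subgroup of finite index of $G$. Since $G$ is residually-$p$, Theorems \ref{WZ} and \ref{Z} imply that $G$ is finite, a contradiction. The maps sending $(g,h)$ to $g$, $h$ and $gh$ are continuous and open, so $Y_e$ is an intersection of three open dense sets.
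\end{proof}

\begin{proof}[Proof of Theorem A]
Since $G$ is periodic and residually finite, it has a normal subgroup $M$ of finite index that meets $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$ trivially. Let $e$ be the exponent of $G/M$. The profinite completion $\Gamma$ of $G$ is a $2$-generator pro-$p$ group. Thus $\Phi(\Gamma)$ is open, and the generating pairs of $\Gamma$ form a non-empty open set. By Proposition \ref{dense}, some generating pair $(x_2,y_2)$ lies in $Y_e$. Choose a finite quotient $G/M_0$, with $M_0\leq M$, in which $x_2^e$, $y_2^e$ and $(x_2y_2)^e$ remain non-trivial. As all orders are powers of $p$, Lemma \ref{criterion} applies.
\end{proof}

\begin{rmk}
The argument also gives the ramification structures considered in \cite{NT, DGT2}. There the triples $(x_i,y_i,(x_iy_i)^{-1})$ are replaced with generating tuples of $r_i$ non-trivial elements with product $1$. Let $G$ be an infinite residually finite $p$-group on $d$ generators, and let $r_1,r_2>d$. As above, the $r$-tuples with product $1$ and all entries in $X_e$ form an open dense subset of $\Gamma^{r-1}$. Use this with $e=1$ to find a first tuple that lies in $G$ and generates $\Gamma$. Then choose $M$ meeting the cyclic groups of this tuple trivially, and take for $e$ the exponent of $G/M$ to find a second one. Thus all sufficiently deep finite quotients of $G$ have a ramification structure of size $(r_1,r_2)$.
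\end{rmk}

\section{Quotients of weakly branch groups}

Throughout this section, $G=\langle x,y\rangle$ and $\Gamma$ are as in Theorem B. We will increase the orders of $x$, $y$ and $xy$ by means of Remark \ref{return}. The difficulty is that $\Phi(\Gamma)$ may now be trivial, so that a small perturbation of a generating pair need not generate. We first find a subgroup in which to perturb.

\begin{lem}
\label{D}
For every vertex $v$, the group $S=\st_\Gamma(v)$ has a non-trivial normal subgroup $D\leq R_v$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $R_v$ is pronilpotent and $D=R_v'$.
\item[(b)] $[D,R_v]=D$, and $D$ is the normal closure in $S$ of a pro-$q$ element, for some prime $q$.
\end{enumerate}
Moreover, $D$ has a non-trivial pro-$p$ element for every prime $p$ dividing $o(x)o(y)o(xy)$.
\end{lem}

\begin{proof}
If $R_v$ is pronilpotent, we only need that $R_v'\neq1$, which follows from Lemma \ref{rist}. Otherwise, choose an open $N\trianglelefteq S$ such that $R_vN/N$ is not nilpotent, and let $Y/N$ be the hypercentre of $R_vN/N$. By compactness and Zorn's lemma, there is a subgroup $D\trianglelefteq S$ which is minimal subject to $D\leq R_v$ and $D\not\leq Y$. Since $R_vN/Y$ has trivial centre, we have $[D,R_v]\not\leq Y$, and so $[D,R_v]=D$. As $D$ is generated by its Sylow subgroups, it has a pro-$q$ element outside $Y$ for some $q$. The normal closure of this element is $D$, by minimality.

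Finally, let $d\in D$ move a vertex $u$. By hypothesis, $R_u$ has a pro-$p$ element $r\neq1$. Since $r$ and $r^d$ have disjoint supports, $r^{-1}r^d$ is a non-trivial pro-$p$ element of $D$.
\end{proof}

If $v\in L_n$ and $D\leq R_v$ is normal in $\st_\Gamma(v)$, then $D_{vg}=D^g$ is well defined for $g\in\Gamma$, and
\[
D^*=\prod_{u\in L_n}D_u
\]
is a normal subgroup of $\Gamma$ contained in $\st_\Gamma(n)$.

We next choose the places where we perturb. Consider the Schreier graphs of the actions on $L_n$ and on $\partial\TT$, with an edge labelled $s$ from $\xi$ to $\xi s$ for $s=x,y$. Let $t$ be one of the words $x$, $y$, $xy$, and let $\ell$ be the length of the orbit $\xi\langle t\rangle$. The \emph{$t$-face at $\xi$} is the closed path that starts at $\xi$ and reads $t^\ell$. It does not use any edge twice.

Let $I$ consist of a symbol $0$ and of all pairs $(t,p)$, where $t\in\{x,y,xy\}$ and $p$ is a prime dividing $o(t)$. Put $t_0=x$, and $t_i=t$ for $i=(t,p)$. For each $i\in I$ choose a vertex $u_i$ which is quiet for $t_i$, and let $\ell_i$ be the length of its orbit. If $i=(t,p)$, we take $u_i$ below a vertex moved by the subgroup of order $p$ of $\langle t\rangle$. Then
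\begin{equation}
\label{length}
p\nmid o(t)/\ell_i\qquad\text{for }i=(t,p).
\end{equation}

The sets $\partial\TT_{u_i}$ are infinite, and only finitely many faces pass through a given point. So we can successively choose points $\xi_i\in\partial\TT_{u_i}$ such that the $t_i$-faces at the $\xi_i$ are pairwise disjoint. Let $Z$ be the union of the finite sets $\xi_i\langle x\rangle$.

For each $i$ there is $g_i\in\Gamma$ that acts trivially near $\xi_i$ and satisfies $Z\cap Zg_i=\{\xi_i\}$. Indeed, $R_u$ has no fixed points in $\partial\TT_u$, because it is non-trivial and normal in the transitive group $\st_\Gamma(u)$. Thus we may separate the points of $Z$ by disjoint sets $\partial\TT_u$, and move each point other than $\xi_i$ inside its own set.

Now fix a level $L_n$ below all the $u_i$, and let $v_i\in L_n$ and $Z_n\subseteq L_n$ be the images of $\xi_i$ and $Z$. If $n$ is large enough, then:
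\begin{enumerate}
\item[(i)] $\st_G(n)$ meets $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$ trivially;
\item[(ii)] the $t_i$-faces at the $v_i$ are pairwise disjoint;
\item[(iii)] $g_i$ acts trivially on $\TT_{v_i}$ and $Z_n\cap Z_ng_i=\{v_i\}$, for all $i\in I$.
\end{enumerate}

Apply Lemma \ref{D} to a vertex of $L_n$, and choose $r_i\in D_{v_i}$ for $i\in I$, with $r_i$ a non-trivial pro-$p$ element if $i=(t,p)$. In case (b) we make one of these choices more precise. Put $j=(x,q)$ if $q$ divides $o(x)$, and $j=0$ otherwise, and let $r_j$ be a pro-$q$ element whose normal closure in $\st_\Gamma(v_j)$ is $D_{v_j}$. Define
\[
x'=\Big(\prod_{t_i\neq y}r_i\Big)x
\qquad\text{and}\qquad
y'=\Big(\prod_{t_i=y}r_i\Big)y.
\]

Call the first edge of the $t_i$-face at $v_i$ \emph{marked}. If the path that reads a word $W$ from $v\in L_n$ has no marked edges, then $W(x,y)$ and $W(x',y')$ agree on $\TT_v$. By (ii), the only marked edge of each chosen face is its first one. Hence
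\begin{equation}
\label{face}
t_i(x',y')^{\ell_i}\ \text{ fixes $v_i$ and acts on $\TT_{v_i}$ as $r_i$}.
\end{equation}

The main step is the following.

\begin{pro}
\label{generation}
The elements $x'$ and $y'$ generate $\Gamma$.
\end{pro}

\begin{proof}
Let $H=\langle x',y'\rangle$, so that $HD^*=\Gamma$. Recall that the derived subgroup of a pronilpotent normal subgroup of a profinite group lies in the Frattini subgroup. In case (a) this gives $D^*\leq\Phi(\Gamma)$, and we are done.

Assume that we are in case (b), and write $v=v_j$, $r=r_j$, $D=D_v$ and $S=\st_\Gamma(v)$. For $g\in S$, let $\bar g$ be its restriction to $\TT_v$. We identify $R_v$ with its restriction.

We first claim that $\overline{H\cap S}=\bar S$. Let $W$ be a word such that $W(x,y)$ fixes $v$, and consider the path that reads $W$ from $v$. Whenever this path crosses a marked edge, go instead the other way around the corresponding face. Since $t_i^{\ell_i}$ acts trivially on $\TT_{v_i}$, the new word $W_1$ is such that $W_1(x,y)$ agrees with $W(x,y)$ on $\TT_v$. Its path has no marked edges, so $W_1(x',y')\in H$ agrees with them too. As $G\cap S$ is dense in $S$, the claim follows.

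Put $P=H\cap D^*$ and $c=(x')^{o(x)}\in P$. Then $c$ acts trivially outside the subtrees hanging from $Z_n$, and $\bar c=r^{o(x)/\ell_j}$ by (\ref{face}). This exponent is prime to $q$, by (\ref{length}) and the choice of $j$. Thus $\langle\bar c\rangle=\langle r\rangle$. By the claim, $\bar P$ is normal in $\bar S$, and consequently
\begin{equation}
\label{subdirect}
\bar P=D.
\end{equation}

Let $E=H\cap D$. Again by the claim, $E$ is normal in $S$. Since $H$ is transitive on $L_n$, we have $E^*\leq H$. Choose $h\in H\cap g_jD^*$. By (iii) we have $\bar h\in D$, and after multiplying $h$ by an element of $P$ we may assume that $\bar h=1$. For $b\in P$, the elements $c^b$ and $c^h$ of $D^*$ are supported below $Z_n$ and $Z_ng_j$, respectively. Therefore (iii) gives
\[
[\bar c^{\,\bar b},\bar c\,]=[c^b,c^h]\in E.
\]
By (\ref{subdirect}), the normal closure of $rE$ in $D/E$ is abelian. Its conjugates under $S$ are abelian normal subgroups that generate $D/E$. By Fitting's theorem $D/E$ is pronilpotent, and so is $D^*/E^*$. Hence the image of $(D^*)'$ in $\Gamma/E^*$ lies in the Frattini subgroup, and it suffices to prove that $H(D^*)'=\Gamma$.

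The subgroup $P(D^*)'$ is normalized by $H$ and by $D^*$, so it is normal in $\Gamma$. It therefore contains $[P,R_v]=[\bar P,R_v]=[D,R_v]=D$, and hence all of $D^*$. Thus $H(D^*)'=HD^*=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $t\in\{x,y,xy\}$ and $t'=t(x',y')$. Modulo $\st_\Gamma(n)$, the element $t'$ equals $t$, and it has order $o(t)$ by (i). Let $p$ divide $o(t)$, and put $i=(t,p)$. By (\ref{face}), if $n_0$ is large then $p$ divides the order of $(t')^{\ell_i}$ modulo $\st_\Gamma(n_0)$. By (\ref{length}), the order of $t'$ modulo $\st_\Gamma(n_0)$ then has a larger $p$-part than $o(t)$. In view of Proposition \ref{generation}, Lemma \ref{criterion} applies with $M=\st_G(n)$ and $M_0=\st_G(n_0)$.
\end{proof}

\begin{rmk}
\label{sharp}
It is not enough that $x$ and $y$ have finite order, as the non-periodic GGS-groups show \cite[Theorem B]{GU}. The condition on primes cannot be dropped either, even for periodic groups.

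To see this, let $\langle a,b\rangle$ be the Gupta-Sidki $3$-group, where $a$ is the rooted cycle $(1\,2\,3)$ and $b=(a,a^{-1},b)$. The involution $\theta=(\theta,\theta,\theta)(1\,2)$ inverts $a$ and centralizes $b$. Thus $G=\langle a,b\rangle\rtimes\langle\theta\rangle=\langle a,b\theta\rangle$ is periodic and weakly branch. A finite quotient of $G$ in which $\theta$ dies is cyclic. In any other finite quotient, all involutions are conjugate and every generating pair contains an element of even order. So $G$ has no Beauville quotients. In particular, `$p$-group' cannot be replaced with `periodic group' in Theorem A.
\end{rmk}

\section{Fields of moduli of the Beauville surfaces}

In this section, $G=\langle x_1,y_1\rangle$ is a weakly branch $p$-group and $\Gamma$ is its closure. Since $\Gamma$ is a finitely generated pro-$p$ group, its open characteristic subgroups are a base of neighbourhoods of $1$, and $\Aut\Gamma$ is compact.

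Let $F$ be the free pro-$p$ group on $x$ and $y$, and let $\EE$ be the set of epimorphisms $F\to\Gamma$. By evaluation on any basis of $F$, we view $\EE$ as an open and closed subset of $\Gamma\times\Gamma$. We call $\varphi\in\EE$ \emph{periodic} if $\varphi(x),\varphi(y)\in G$. The periodic elements are dense in $\EE$.

Most of the section is devoted to showing that the kernels of the elements of $\EE$ detect the outer automorphisms of $F$ of the form given by the Galois action. We begin with a case of the rigidity theorem of Lavreniuk and Nekrashevych \cite{LN}. We include a proof because we need its last assertion. If $H$ is an open characteristic subgroup of $\Gamma$, we write $\OO_H$ for the set of orbits of $H$ on $\partial\TT$. This is a finite partition of $\partial\TT$ into open sets.

\begin{lem}
\label{spatial}
To each $\alpha\in\Aut\Gamma$ one can associate a homeomorphism $\beta$ of $\partial\TT$ such that $\alpha(g)=\beta^{-1}g\beta$ for all $g\in\Gamma$. For every open characteristic subgroup $H$, the map $\beta$ permutes $\OO_H$, and there is an open characteristic subgroup $N$ such that this permutation depends only on the action of $\alpha$ on $\Gamma/N$.
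\end{lem}

\begin{proof}
For $U\in\OO_H$, let $H_U$ be the group of elements of $H$ that act trivially outside $U$. It is a non-trivial normal subgroup of $H$.

Suppose that $K\trianglelefteq H$ acts non-trivially on $U$. By Lemma \ref{rist}(ii) and the transitivity of $H$ on $U$, the set $U$ is covered by sets $\partial\TT_v$ with $(R_v\cap H)'\leq K$. An element that moves a point of $U$ moves a vertex $u$ below one of these $v$, and so it does not centralize the non-trivial subgroup $(R_u\cap H)'$ of $K$. It follows that $C_H(K)$ consists of the elements of $H$ that are trivial on all the orbits on which $K$ is not. Hence the groups $H_U$ are exactly the minimal non-trivial members of the set $\{C_H(K)\mid K\trianglelefteq H\}$.

Therefore $\alpha$ permutes them, say $\alpha(H_U)=H_{U\beta}$. If $J\leq H$ is also open and characteristic, and $U'\in\OO_J$, then $U'\subseteq U$ if and only if $J_{U'}\leq H_U$. Thus these permutations are compatible, and they define a homeomorphism $\beta$ of $\partial\TT=\varprojlim\OO_H$. Applying $\alpha$ to $(H_U)^g=H_{Ug}$, we get $\beta\alpha(g)=g\beta$. Finally, it suffices to take $N$ such that the subgroups $H_UN$ are pairwise distinct.
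\end{proof}

Let $V_k$ be the space of functions $L_k\to\F_p$. We also regard these as functions on the deeper levels and on $\partial\TT$, so that $V=\bigcup_kV_k$ is the space of locally constant functions on $\partial\TT$. Homeomorphisms of $\partial\TT$ act on $V$ on the left, by $(gh)(\xi)=h(\xi g)$. Hence every $\varphi\in\EE$ makes $V$ into a module over the completed group algebra $A=\F_p[[F]]$, and we write $\varphi(a)$ for the operator defined by $a\in A$.

The algebra $A$ is the ring of non-commutative power series in $x-1$ and $y-1$. So every $a\in A$ can be written uniquely as
\[
a=\epsilon(a)+(\partial_xa)(x-1)+(\partial_ya)(y-1),
\]
where $\epsilon(a)\in\F_p$ is the augmentation. The \emph{Fox derivatives} $\partial_x$ and $\partial_y$ are linear and continuous, and they satisfy $\partial(ww')=\partial w+w\,\partial w'$ for $w,w'\in F$. The next lemma allows us to see them on the tree.

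\begin{lem}
\label{layer}
Let $k\geq0$ and let $N\trianglelefteq\Gamma$ be open. There are $n>k$ and a permutation $\zeta$ of $L_n$ such that the following hold:
\begin{enumerate}
\item[(i)] All cycles of $\zeta$ have length $p$. Also $\zeta$ commutes with $\Gamma$ and does not change ancestors in $L_k$.
\item[(ii)] For each $h\in V_k$ there is $\tilde h\in N$ such that $v\tilde h=v\zeta^{h(v)}$ for all $v\in L_n$.
\item[(iii)] Let $\varphi,\varphi'\in\EE$ and $h_1,h_2\in V_k$ satisfy $v\varphi'(x)=v\varphi(x)\zeta^{h_1(v)}$ and $v\varphi'(y)=v\varphi(y)\zeta^{h_2(v)}$ for all $v\in L_n$. Then for all $w\in F$ we have
\[
v\varphi'(w)=v\varphi(w)\zeta^{c_w(v)},
\quad\text{where }\
c_w=\varphi(\partial_xw)h_1+\varphi(\partial_yw)h_2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $u\in L_k$, and choose $n$ such that $R_u\cap N$ acts non-trivially on $L_n$. The group $\st_\Gamma(u)$ induces a transitive $p$-group on $L_n\cap\TT_u$, in which the image of $R_u\cap N$ is normal and non-trivial. So some $r\in R_u\cap N$ induces a central element of order $p$. By transitivity, this element has no fixed points. Since it is central, the action of $r^g$ on $L_n$ depends only on the vertex $ug$, for $g\in\Gamma$. Choose one conjugate of $r$ for each vertex of $L_k$, and let $\zeta$ be induced by their product. This gives (i), and products of powers of these conjugates give (ii).

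The formula in (iii) holds for $w=x$ and $w=y$. Since $c_{ww'}=c_w+\varphi(w)c_{w'}$, it follows from (i) that the elements for which it holds form a closed subgroup of $F$.
\end{proof}

\begin{pro}
\label{faithful}
If $a\in A$ and $\varphi(a)V=0$ for every periodic $\varphi\in\EE$, then $a=0$.
\end{pro}

\begin{proof}
Let $\mathfrak a$ be the ideal formed by all such elements. The action on $V_k$ depends only on $\varphi$ modulo $\st_\Gamma(k)$. By density, $\varphi(\mathfrak a)V=0$ for all $\varphi\in\EE$.

Let $a\in\mathfrak a$, $\varphi\in\EE$ and $h\in V_k$. Apply Lemma \ref{layer} with $N=\Phi(\Gamma)$, and define $\varphi'\in\EE$ by $\varphi'(x)=\tilde h\varphi(x)$ and $\varphi'(y)=\varphi(y)$. Choose $\eta\in V_n$ such that $\eta(v\zeta)=\eta(v)+1$ for all $v\in L_n$. By Lemma \ref{layer}(iii),
\[
\varphi'(w)\eta=\varphi(w)\eta+\varphi(\partial_xw)h
\]
for all $w\in F$, and hence for all $w\in A$. Taking $w=a$, we get $\varphi(\partial_xa)h=0$. Thus $\partial_xa\in\mathfrak a$, and in the same way $\partial_ya\in\mathfrak a$. Also $\epsilon(a)=0$, since $a$ annihilates the constant functions. So $\mathfrak a\subseteq\mathfrak a\mathfrak m$, where $\mathfrak m=\ker\epsilon$, and therefore $\mathfrak a\subseteq\bigcap_i\mathfrak m^i=0$.
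\end{proof}

Now let $\sigma$ be an automorphism of $F$ of the form
\begin{equation}
\label{form}
\sigma(x)=x^\lambda,\qquad \sigma(y)=f^{-1}y^\lambda f,\qquad\text{with $\lambda\in\Z_p^\times$ and $f\in F$},
\end{equation}
and suppose that
\begin{equation}
\label{kernels}
\ker(\varphi\circ\sigma)=\ker\varphi\qquad\text{for all }\varphi\in\EE.
\end{equation}
For each $\varphi\in\EE$ there is then a unique $\alpha_\varphi\in\Aut\Gamma$ with $\alpha_\varphi\circ\varphi=\varphi\circ\sigma$. Let $\beta_\varphi$ be the homeomorphism given by Lemma \ref{spatial}, and put $\gamma_\varphi=\beta_\varphi\varphi(f)^{-1}$. Thus
\begin{equation}
\label{beta}
\beta_\varphi^{-1}\varphi(w)\beta_\varphi=\varphi(\sigma(w))\qquad\text{for all }w\in F.
\end{equation}
In particular, $\beta_\varphi$ conjugates $\varphi(x)$ to $\varphi(x)^\lambda$, and $\gamma_\varphi$ conjugates $\varphi(y)$ to $\varphi(y)^\lambda$.

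If $N$ is open and characteristic, then the action of $\alpha_\varphi$ on $\Gamma/N$ depends only on $\varphi$ modulo $N$. By Lemma \ref{spatial}, for every open characteristic $H$ we can therefore fix an open characteristic subgroup $N_H\leq H\cap\Phi(\Gamma)$ such that the actions of $\beta_\varphi$ and $\gamma_\varphi$ on $\OO_H$ depend only on $\varphi$ modulo $N_H$.

\begin{lem}
\label{cycles}
Let $\varphi\in\EE$, let $H$ be an open characteristic subgroup of $\Gamma$, and let $U\in\OO_H$. Then $U\beta_\varphi=U\varphi(x)^i$ and $U\gamma_\varphi=U\varphi(y)^j$ for some integers $i$ and $j$. If $\varphi(x)$ and $\varphi(y)$ have finite order, the same holds with a point of $\partial\TT$ in place of $U$.
\end{lem}

\begin{proof}
Choose $t\in G\cap\varphi(x)N_H$, of order $m$, and a vertex $v$ which is quiet for $t$ and has $\partial\TT_v\subseteq U$. By Lemma \ref{rist}(i), there is $r\in R_v\cap N_H$ with $r^m\neq1$. The assertion about $U$ depends only on $\varphi$ modulo $N_H$, so we may assume that $\varphi(x)=rt$.

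By Remark \ref{return}, the set of boundary points moved by $s=(rt)^m$ meets $U$ and is contained in $\bigcup_iUt^i=\bigcup_iU\varphi(x)^i$. This set is invariant under $\beta_\varphi$, since $\beta_\varphi$ normalizes $\langle s\rangle$. Hence $U\beta_\varphi$ is one of the sets $U\varphi(x)^i$. The proof for $\gamma_\varphi$ is the same, with $y$ in place of $x$. The last assertion follows by letting $H$ tend to $1$, because a finite orbit is closed.
\end{proof}

The next proposition is the heart of the proof. It shows that the maps $\gamma_\varphi$ are all given by one element of $A$.

\begin{pro}
\label{universal}
Let $\delta=1+(\partial_yf)(y-1)$. If $\varphi\in\EE$ is periodic, then $\varphi(\delta)$ acts on $V$ as $\gamma_\varphi^{-1}$.
\end{pro}

\begin{proof}
Let $h\in V_k$. We have to show that
\begin{equation}
\label{goal}
(\varphi(\delta)h)(\xi\gamma_\varphi)=h(\xi)
\end{equation}
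for all $\xi\in\partial\TT$. By continuity, we may assume that $\xi$ lies below a vertex $u$ which is quiet for both $\varphi(x)$ and $\varphi(y)$, since such points are dense. Choose an open characteristic subgroup $H$ that fixes $u$, and put $U=\xi H\subseteq\partial\TT_u$. Let $i$ and $j$ be as in Lemma \ref{cycles}.

Apply Lemma \ref{layer} to $k$ and $N_H$, and define $\varphi'\in\EE$ by
\[
\varphi'(x)=\varphi(x)\qquad\text{and}\qquad\varphi'(y)=\tilde h^{-1}\varphi(y)\tilde h.
\]
Let $\psi$ be either $\varphi$ or $\varphi'$. Then $\psi(x)$ and $\psi(y)$ have finite order, and $u$ is quiet for both, because $\tilde h$ fixes $u$. As $\psi$ and $\varphi$ agree modulo $N_H$, we have $U\beta_\psi=U\psi(x)^i$ and $U\gamma_\psi=U\psi(y)^j$.

By Lemma \ref{cycles}, $\xi\beta_\psi=\xi\psi(x)^{i'}$ for some $i'$. Then $\psi(x)^{i'-i}$ preserves $U$, so it fixes $u$, and so it fixes $\xi$. Thus $\xi\beta_\psi=\xi\psi(x)^i$, and in the same way $\xi\gamma_\psi=\xi\psi(y)^j$. Since $\gamma_\psi\psi(f)=\beta_\psi$, we obtain
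\[
\xi\psi(y^jf)=\xi\varphi(x)^i.
\]
Consequently, $\varphi(y^jf)$ and $\varphi'(y^jf)$ send $\xi$ to the same point.

On the other hand, Lemma \ref{layer}(iii) applies with $h_1=0$ and $h_2=\varphi(y-1)h$. We have
\[
\partial_y(y^jf)\,(y-1)=y^j-1+y^j(\partial_yf)(y-1)=y^j\delta-1.
\]
Hence the function $c_{y^jf}=\varphi(y^j\delta)h-h$ vanishes at $\xi$. Since $\xi\varphi(y)^j=\xi\gamma_\varphi$, this is (\ref{goal}).
\end{proof}

\begin{thm}
\label{inner}
An automorphism $\sigma$ of $F$ that satisfies \textup{(\ref{form})} and \textup{(\ref{kernels})} is inner.
\end{thm}

\begin{proof}
Put $a=f^{-1}\delta\in A$, and note that $\epsilon(a)=1$. By Proposition \ref{universal}, $\varphi(a)$ acts on $V$ as $\beta_\varphi^{-1}$ for every periodic $\varphi$. Then (\ref{beta}) and Proposition \ref{faithful} give
\[
aw=\sigma(w)a\qquad\text{for all }w\in F.
\]
Let $K$ be an open characteristic subgroup of $F$, and let $w\in F$ act on the set $F/K$ by $g\mapsto\sigma(w)^{-1}gw$. The coefficients of the image of $a$ in $\F_p[F/K]$ are constant on the orbits, and their sum is $1$. All orbits have $p$-power length, so one of them is a single point. This means that $\sigma$ induces an inner automorphism of $F/K$. By compactness, $\sigma$ is inner.
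\end{proof}

We now pass to surfaces. Identify $F$ with the pro-$p$ fundamental group of $\PP^1_{\overline{\Q}}\smallsetminus\{0,1,\infty\}$, in such a way that $x$, $y$ and $z=(xy)^{-1}$ are loops around $0$, $1$ and $\infty$. The outer automorphism of $F$ defined by $\omega\in\Gal(\overline{\Q}/\Q)$ has a representative $\sigma$ of the form (\ref{form}), where $\lambda$ is the value of the cyclotomic character, and $\sigma(z)$ is conjugate to $z^\lambda$; see \cite{iha}.

An epimorphism $\varphi$ from $F$ onto a finite group $Q$ defines a $Q$-cover $C_\varphi\to\PP^1$, whose isomorphism class is not changed by inner automorphisms. Conjugating by $\omega$ transforms $C_\varphi$ into $C_{\varphi\circ\sigma}$ (or conjugating by $\omega^{-1}$, according to a convention that will not matter). So it transforms a Beauville surface $S(\varphi_1,\varphi_2)=(C_{\varphi_1}\times C_{\varphi_2})/Q$ into $S(\varphi_1\circ\sigma,\varphi_2\circ\sigma)$.

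We also need two consequences of Catanese's rigidity theorems \cite{cat}; see \cite{GJT} as well. First, an isomorphism between Beauville surfaces lifts to an isomorphism between the products of curves. This lift carries one group onto the other, and it is a product of isomorphisms of curves, possibly after interchanging the factors. Second, at most four non-isomorphic Beauville surfaces have a given fundamental group.

\begin{proof}[Proof of Theorem C]
Let $\omega$ and $\sigma$ be as above. By Galois theory, we have to prove that $\omega$ fixes the isomorphism classes of all the surfaces in the statement if and only if $\sigma$ is inner. The `if' part is clear. So assume that $\omega$ fixes all of them. By Theorem \ref{inner}, it suffices to prove (\ref{kernels}).

Each of the six automorphisms $\mu$ of $\PP^1$ that permute $\{0,1,\infty\}$ induces an outer automorphism of $F$. Choose representatives $\tau_\mu$, with $\tau_1=1$, and put
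\[
\EE_\mu=\{\varphi\in\EE\mid\ker(\varphi\circ\sigma)=\ker(\varphi\circ\tau_\mu)\}.
\]
The condition says that $\varphi\circ\sigma=\alpha\circ\varphi\circ\tau_\mu$ for some $\alpha$ in the compact group $\Aut\Gamma$. Thus $\EE_\mu$ is closed.

Let $\varphi_1\in\EE$ send $(x,y)$ to $(x_1,y_1)$. Choose $k$ such that $\st_G(k)$ meets $\langle x_1\rangle$, $\langle y_1\rangle$ and $\langle x_1y_1\rangle$ trivially, and let $e$ be the exponent of $G/\st_G(k)$. Suppose that $\varphi\in\EE$ has $(\varphi(x),\varphi(y))\in Y_e$. By Lemma \ref{criterion}, for all large $n$ the reductions of $\varphi_1$ and $\varphi$ modulo $\st_\Gamma(n)$ define a Beauville surface. The three branching orders of its first curve are at most $e$, and those of its second curve are greater than $e$. Hence an isomorphism between this surface and its conjugate cannot interchange the factors. It therefore gives an isomorphism between the second curves, which covers some $\mu$. This means that $\varphi\circ\sigma$ and $\varphi\circ\tau_\mu$ have the same kernel as maps to $G/\st_G(n)$. One $\mu$ occurs for infinitely many $n$, and then $\varphi\in\EE_\mu$. By Proposition \ref{dense} these $\varphi$ are dense, so $\EE=\bigcup_\mu\EE_\mu$.

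Let $\mu\neq1$. Then $\tau_\mu$ sends some $w\in\{x,y,z\}$ to a conjugate of a different element $w'$ of this set, whereas $\sigma(w)$ is conjugate to $w^\lambda$. It follows that $\varphi(w)$ and $\varphi(w')$ have the same order for all $\varphi\in\EE_\mu$. However, $\{w,w'\}$ is a basis of $F$. By Proposition \ref{dense}, every non-empty open subset of $\EE$ contains some $\varphi$ such that $\varphi(w)$ lies in $G$ and $\varphi(w')$ has larger order. So $\EE_\mu$ is nowhere dense. We conclude that the closed set $\EE_1$ is dense, that is, $\EE_1=\EE$. This is (\ref{kernels}).
\end{proof}

Arbitrarily large Galois orbits of non-homeomorphic Beauville surfaces were constructed by Gonz\'alez-Diez, Jones and Torres-Teigell \cite{GJT}. Theorem C produces them from any periodic GGS-group.

\begin{cor}
\label{orbits}
Let $G$ be a $2$-generator weakly branch $p$-group and let $r\geq1$. For some $n$, there are $r$ Galois conjugate Beauville surfaces with group $G/\st_G(n)$ whose fundamental groups are pairwise non-isomorphic, although they have isomorphic profinite completions.
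\end{cor}

\begin{proof}
By Theorem C, $\Gal(\Omega_p/\Q)$ acts faithfully on the set of isomorphism classes of these surfaces, as $n$ varies. This group has infinite exponent, since it maps onto $\Z_p^\times$ by the cyclotomic character. Hence some orbit has at least $4r$ elements, and at least $r$ different fundamental groups occur in it. Their profinite completions are the algebraic fundamental groups, which are invariant under Galois conjugation.
\end{proof}

\end{document}
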